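\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\normalfont(\roman*)},itemsep=0em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\title{A short proof of global regularity and sparsity\\ for regularised optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

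\begin{abstract}
We give a short proof of a theorem of Cheng, Koch and Xiao. For entropic or subquadratic regularisation and $C^{1,\alpha}$ data, the potentials of regularised optimal transport satisfy two-sided Hessian bounds up to the boundary, uniformly in the regularisation parameter $\e$. In the subquadratic case the conditional supports are comparable to balls of radius $R_c=\e^{\frac{2}{d(p-1)+2}}$. The argument takes place at a single length scale, and the only regularity theorem it uses is the linear Schauder estimate. It also shows that the plan concentrates within distance $O(R_c)$ of the Brenier graph.

On non-convex domains the original proof implicitly uses a non-degeneracy condition on the Brenier map. We state this condition and show by example that it cannot be omitted.
\end{abstract}

\section{Introduction}
Let $\lambda,\mu$ be probability measures on $\R^d$ with supports $X,Y$, and let $P=\lambda\otimes\mu$. We are concerned with the minimiser $\pi_\e$ of
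\begin{equation}\tag{ROT}
\min_{\pi\in\Pi(\lambda,\mu)}\int|x-y|^2\dd\pi+\e^2\int h_p\Big(\frac{\mathrm d\pi}{\mathrm dP}\Big)\dd P,
\qquad
h_p(t)=\begin{cases}\frac{t^p-1}{p-1}&\text{if }1<p\le2,\\ t\log t&\text{if }p=1.\end{cases}
\end{equation}
Its potentials are continuous functions $\phi_\e$ on $X$ and $\psi_\e$ on $Y$ such that
\begin{equation}\label{eq:density}
\frac{\mathrm d\pi_\e}{\mathrm dP}(x,y)=(h_p')^{-1}\Big(\frac{2x\cdot y-\phi_\e(x)-\psi_\e(y)}{\e^2}\Big),
\end{equation}
see \cite[Section 2.3]{GK}. For $p>1$ the right-hand side is zero when the argument is negative. The conditional supports $\mathcal S_x\subset Y$ and $\mathcal T_y\subset X$ are the closures of the sets on which this density is positive, for fixed $x$ and fixed $y$ respectively.

Let $T=\nabla u_0$ be the Brenier map from $\lambda$ to $\mu$. As $u_0$ is convex,
\[
D(x,x'):=u_0(x)-u_0(x')-T(x')\cdot(x-x')\ge0\qquad\text{for }x,x'\in X.
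\]
\begin{assumption}\label{ass}
$D(x,x')>0$ whenever $x,x'\in X$ are distinct.
\end{assumption}

\begin{theorem}\label{thm:main}
Let $p\in[1,2]$ and $\alpha\in(0,1]$. Let $X,Y$ be closures of bounded connected $C^{1,\alpha}$-domains, on which $\lambda,\mu$ have positive $C^{0,\alpha}$-densities. Suppose $T\colon X\to Y$ is bi-$C^{1,\alpha}$ and satisfies Assumption~\ref{ass}. Set $R_c=\e^{\frac2{d(p-1)+2}}$. There are $\e_1,C>0$ such that the following hold for $\e\le\e_1$.
\begin{enumerate}
\item $\phi_\e\in W^{2,\infty}(X)$, $\psi_\e\in W^{2,\infty}(Y)$, and almost everywhere
\[
C^{-1}\id\le\nabla^2\phi_\e\le C\,\id,\qquad C^{-1}\id\le\nabla^2\psi_\e\le C\,\id.
\]
If $p<2$, then $\phi_\e\in C^2(X)$ and $\psi_\e\in C^2(Y)$.
\item If $p>1$, then for all $x\in X$ and $y\in Y$,
\begin{gather*}
B(\tfrac12\nabla\phi_\e(x),C^{-1}R_c)\cap Y\subset\mathcal S_x\subset B(\tfrac12\nabla\phi_\e(x),CR_c),\\
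B(\tfrac12\nabla\psi_\e(y),C^{-1}R_c)\cap X\subset\mathcal T_y\subset B(\tfrac12\nabla\psi_\e(y),CR_c),
\end{gather*}
and the two sets on the left have measure comparable to $R_c^d$.
\item $|\frac12\nabla\phi_\e-T|\le CR_c$ on $X$ and $|\frac12\nabla\psi_\e-T^{-1}|\le CR_c$ on $Y$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are the main theorem of Cheng, Koch and Xiao \cite[Theorem 1.2]{CKX}. Part (iii) is a by-product of our proof.

\begin{remark}\label{rem}
Assumption~\ref{ass} follows from the other hypotheses in each of the following cases.
\begin{itemize}[itemsep=0em]
\item $X$ or $Y$ is convex. Indeed, $D$ is the Bregman divergence of $u_0$ on $X$, and also that of the conjugate potential on $Y$, and both have positive definite Hessians.
\item $u_0$ extends to a differentiable convex function on $\R^d$. Indeed, $D(x,x')=0$ then makes $T(x')$ a subgradient at $x$, so that $T(x')=T(x)$.
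\end{itemize}
The assumption is not listed in \cite[Theorem 1.2]{CKX}. However, the proof there relies on an inequality from \cite{MS}, recalled in \cite[Lemma 3.3]{CKX}, which is for globally Lipschitz Brenier maps. Such maps fall under the second case. If regularity of $T$ is assumed on $X$ alone and Assumption~\ref{ass} is dropped, the statement is false, as the next result shows.
\end{remark}

\begin{proposition}\label{prop:example}
There are smooth simply connected domains $X,Y\subset\R^2$ with smooth positive densities such that $T\colon X\to Y$ is a smooth diffeomorphism and, for every $p\in[1,2]$, there is no sequence $\e\to0$ along which (i) and (ii) hold with a fixed $C$.
\end{proposition}

Interior versions of (i) and (ii) are due to Gvalani and Koch \cite{GK} and to Gonz\'alez-Sanz, Gvalani and Koch \cite{GGK}. For $p=2$, uniformly convex $C^{3,\alpha}$-domains and $C^{1,\alpha}$-densities, Gonz\'alez-Sanz and Nutz \cite{GN1} proved (i)--(iii) and showed that the rate in (iii) is sharp. Both global proofs, \cite{CKX} and \cite{GN1}, compare $\pi_\e$ locally with unregularised transport and run a Campanato iteration with affine changes of coordinates down to the scale $R_c$, following Goldman and Otto \cite{GO}. Both need a boundary $\e$-regularity theory for optimal transport and separate estimates on long trajectories.

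We use none of these tools, and instead locate the plan first. Let $L$ be, up to a term of order $R_c$, the largest conditional root mean square distance of $\pi_\e$ from the graph of $T$. The marginal equations bound the conditional displacement by the mean increment of a single function $W$ (Lemma~\ref{lem:energy}). Testing the marginals with the solution of a Neumann problem shows that $W$ is nearly constant at a large multiple of the scale $L$ (Lemma~\ref{lem:dual}). One Caccioppoli estimate then gives $L\lesssim R_c$. After this, the Hessian bounds are read off from an explicit formula.

Several ingredients come from earlier work. For $p=2$, the corrected potential $W$, whose gradient is the conditional mean displacement, appears in \cite{GN1}. So does the testing of the marginals against solutions of the linearised Neumann problem, which \cite{GN1} adapts from Gonz\'alez-Sanz, Mordant and Sheng \cite{GMS}. In \cite{GN1} these are applied after the Hessian bounds have been proved, and they depend on those bounds. Our contribution is Lemma~\ref{lem:energy} and the absorption argument of Section~\ref{sec:local}, which need no prior regularity of $\pi_\e$. Section~\ref{sec:small} follows the ideas of \cite{GK,GGK,GN1,CKX}. The comparison of the two potentials in Section~\ref{sec:example} is related to the corrector equation of \cite{GN2}.

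Section~\ref{sec:prelim} fixes notation and states the Schauder estimate. Sections~\ref{sec:rot}--\ref{sec:small} prove Theorem~\ref{thm:main}. Section~\ref{sec:example} proves Proposition~\ref{prop:example} and is not needed for the theorem.

\section{Preliminaries}\label{sec:prelim}
\subsection{General notation}
The constants $c,C>0$, and those implicit in $\lesssim$ and $\simeq$, depend on $p,\alpha,\lambda,\mu$ but never on $\e$. We identify measures with their densities, and assume without loss of generality that $\alpha<1$ and $\e\le1$. We write $X_s(x)=X\cap B(x,s)$, and $(g)_{x,s}$ for the Lebesgue mean of $g$ on this set.

We use the following standard properties of bounded connected Lipschitz domains, for $X$ and for $Y$. They satisfy a uniform interior cone condition, so $|X_s(x)|\simeq s^d$ for $x\in X$ and $s\lesssim1$. Any two points $x,x'\in X$ are joined by a path in $X$ of length $\lesssim|x-x'|$, so Taylor's formula holds on $X$ with the usual remainder bounds. Finally, for $x\in X$ and $s>0$,
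\begin{equation}\label{eq:poincare}
\int_{X_s(x)}|g-(g)_{x,s}|^2\lesssim s^2\int_{X_{Cs}(x)}|\nabla g|^2 .
\end{equation}

The matrix $A=\nabla T=\nabla^2u_0$ is positive semi-definite and invertible, hence uniformly positive definite on $X$. Taylor's formula near the diagonal, and Assumption~\ref{ass} with compactness away from it, give
\begin{equation}\label{eq:gap}
D(x,x')\simeq|x-x'|^2\qquad\text{on }X\times X.
\end{equation}
This is our only use of Assumption~\ref{ass}. All hypotheses of Theorem~\ref{thm:main} are symmetric in $\lambda$ and $\mu$.

\subsection{Regularity estimates for the Neumann problem}
Set $\mathcal A=\lambda A^{-1}$. This matrix field is symmetric, uniformly positive definite and $C^{0,\alpha}$ on the $C^{1,\alpha}$-domain $X$. We use the classical local Schauder estimate for the conormal problem, see \cite[Chapter 3]{Tr} or \cite[Chapter 5]{Li}. Let $x\in X$, $0<R\lesssim1$, $f\in L^\infty(X)$ and $\theta\in H^1(X)$. If $\int_X\mathcal A\nabla\theta\cdot\nabla\chi=\int_Xf\chi$ for all $\chi\in H^1(X)$ supported in $B(x,R)$, then
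\begin{equation}\label{eq:schauder}
\sup_{X_{R/2}(x)}|\nabla\theta|+R^\alpha[\nabla\theta]_{C^{0,\alpha}(X_{R/2}(x))}
\lesssim R^{-d/2}\|\nabla\theta\|_{L^2(X_R(x))}+R\|f\|_{L^\infty(X_R(x))}.
\end{equation}

\section{Regularised optimal transport}\label{sec:rot}
\subsection{Basic properties of the potentials}\label{sec:basic}
Define a function $F$ and a length $\ell\simeq R_c$ by
\[
\begin{aligned}
&F(t)=e^t,&&\ell^2=\tfrac12\e^2&&\text{if }p=1,\\
&F(t)=t_+^m,\quad m=\tfrac1{p-1}\ge1,\qquad&&\ell^{d(p-1)+2}=\tfrac{p}{2(p-1)}\e^2\qquad&&\text{if }p>1.
\end{aligned}
\]
In both cases $F(t)+F'(t)\lesssim e^t$. Let $u=\frac12\phi_\e$, $v=\frac12\psi_\e$ and $H(x,y)=x\cdot y-u(x)-v(y)$. After adding a constant to $u$ if $p=1$, the density \eqref{eq:density} equals $\ell^{-d}F(H/\ell^2)$. The marginal constraints read
\begin{equation}\label{eq:marginals}
\int F\big(H(x,y)/\ell^2\big)\dd\mu(y)=\ell^d=\int F\big(H(x,y)/\ell^2\big)\dd\lambda(x).
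\end{equation}
By continuity they hold for every $x\in X$ and every $y\in Y$, respectively.

The function $\Phi(x,s)=\int F((x\cdot y-s-v(y))/\ell^2)\dd\mu(y)$ is convex on $\R^{d+1}$. It decreases in $s$ from $\infty$ to $0$, strictly while it is positive. Hence the equation $\Phi(x,u(x))=\ell^d$ extends $u$ to $\R^d$, and the extension is convex, because its epigraph is $\{\Phi\le\ell^d\}$. We extend $v$ in the same way.

Near the graph of $u$, the function $\Phi$ is $C^1$. For $p=2$ this is because a concave function on $\R^d$ which is positive somewhere vanishes only on a null set. By the implicit function theorem, $u\in C^1(\R^d)$ and
\begin{equation}\label{eq:gradient}
\nabla u(x)=\int y\dd\nu_x(y),\qquad
\nu_x:=\frac{F'(H(x,\cdot)/\ell^2)\,\mu}{N(x)},\qquad N(x):=\int F'(H/\ell^2)\dd\mu .
\end{equation}
If $p=1$, then $u$ is smooth, $\nu_x=\pi_\e(\cdot\mid x)$, and differentiating once more gives the well-known formula (see e.g.\ \cite{CP})
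\begin{equation}\label{eq:cov}
\nabla^2u(x)=\ell^{-2}\operatorname{Cov}(\nu_x).
\end{equation}
The same statements hold for $v$.

\subsection{Notation for key quantities}\label{sec:key}
We parametrise $Y$ by $y=Tx'$ with $x'\in X$. Put $w=u-u_0$ and $z(x')=v(Tx')+u_0(x')-x'\cdot Tx'$, so that
\begin{equation}\label{eq:G}
G(x,x'):=H(x,Tx')=-D(x,x')-w(x)-z(x').
\end{equation}
In these coordinates $\pi_\e$ becomes
\[
\gamma=\rho\,\lambda\otimes\lambda,\qquad\rho=\ell^{-d}F(G/\ell^2),
\]
and both marginals of $\gamma$ equal $\lambda$. We write $\E_x$ for integration in $x'$ against the probability measure $\rho(x,\cdot)\lambda$. The corrected potential is
\[
W(x):=w(x)+\kappa\,\E_xG,\qquad\kappa:=\tfrac{p-1}{p}.
\]
It satisfies
\begin{equation}\label{eq:W}
W\ge w,\qquad\nabla W(x)=\E_x[Tx'-Tx].
\end{equation}
For $p=1$ this is \eqref{eq:gradient}. For $p>1$ we have $\kappa\,\E_xG=\frac{\ell^{2-d}}{m+1}\int(H/\ell^2)_+^{m+1}\dd\mu$, which is non-negative and has gradient $\E_x[Tx']-\nabla u(x)$.

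Finally, we measure the displacement by
\[
E(x):=\E_x|x'-x|^2,\qquad L:=\ell+\sup_XE^{1/2},\qquad M(r):=\sup_{x_0\in X}r^{-d}\int_{X_r(x_0)}E\dd\lambda .
\]
Then $\ell\le L\lesssim1$, and \eqref{eq:W} gives
\begin{equation}\label{eq:lip}
|\nabla W|^2\lesssim E,\qquad|W(x')-W(x)|\lesssim L|x'-x|.
\end{equation}
Our aim is to show that $L\lesssim\ell$.

\subsection{A pointwise energy inequality}
\begin{lemma}\label{lem:energy}
For all $x,x'\in X$,
\begin{align}
cE(x)&\le\E_x[W(x')-W(x)]+C\ell L,\label{eq:energy}\\
G(x,x')&\le CL^2-c|x-x'|^2.\label{eq:Gbound}
\end{align}
\end{lemma}
\begin{proof}
Fix $x'$. By \eqref{eq:marginals} and $\lambda(X_\ell(x'))\gtrsim\ell^d$, there is $\tilde x\in X_\ell(x')$ with $G(\tilde x,x')\le C\ell^2$. Using \eqref{eq:G}, \eqref{eq:W} and \eqref{eq:lip},
\[
-z(x')=G(\tilde x,x')+D(\tilde x,x')+w(\tilde x)\le C\ell^2+W(\tilde x)\le W(x')+C\ell L.
\]
Inserting this into \eqref{eq:G} yields, for all $x,x'$,
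\begin{equation}\label{eq:basic}
D(x,x')+G(x,x')\le W(x')-W(x)+\kappa\,\E_xG+C\ell L.
\end{equation}
We apply $\E_x$ and obtain
\begin{equation}\label{eq:averaged}
\E_xD+(1-\kappa)\E_xG\le\E_x[W(x')-W(x)]+C\ell L.
\end{equation}
If $p>1$, then $\E_xG\ge0$, and \eqref{eq:energy} follows from \eqref{eq:gap}. If $p=1$, let $q\ge0$ be any function of $x'$. Using $te^{-t}\le e^{-t/2}$ on the set $\{-G>q\}$, we get
\begin{equation}\label{eq:entropy}
-\E_xG\le\E_xq+\ell^{2-d}\int e^{-q/(2\ell^2)}\dd\lambda .
\end{equation}
The choice $q=\frac12D(x,\cdot)$ gives $\E_xG\ge-\frac12\E_xD-C\ell^2$, and \eqref{eq:energy} follows again.

By \eqref{eq:lip}, the right-hand side of \eqref{eq:averaged} is at most $CL^2$, so $\kappa\,\E_xG\le CL^2$. Now \eqref{eq:basic} gives $G\le-c|x-x'|^2+CL|x-x'|+CL^2$, which implies \eqref{eq:Gbound}.
\end{proof}

Since $F(t)\lesssim e^t$, \eqref{eq:Gbound} provides a constant $C_0\ge1$ such that $\rho\lesssim\ell^{-d}e^{-c|x-x'|^2/\ell^2}$ whenever $|x-x'|\ge C_0L$. Hence, for each fixed $k>0$,
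\begin{equation}\label{eq:tails}
\int_{\{|x-x'|\ge C_0L\}}|x-x'|^k\rho\dd\lambda(x')\lesssim\ell^k,\qquad\E_x|x-x'|^k\lesssim L^k.
\end{equation}
The first bound also holds when we fix $x'$ and integrate in $x$.

\section{Localisation of the plan}\label{sec:local}
\subsection{Linearisation by duality}
The Poincar\'e inequality bounds the mean oscillation of $W$ at scale $r$ by $rM(r)^{1/2}$. The next lemma gains a factor $(L/r)^\alpha$.

\begin{lemma}\label{lem:dual}
Let $L\le r\le1$ and $x_0\in X$. If $f$ is bounded, vanishes outside $X_{4r}(x_0)$ and satisfies $\int_Xf=0$, then
\[
\Big|\int_XfW\Big|\lesssim\|f\|_{L^\infty}\,r^{d+1}(L/r)^\alpha M(r)^{1/2}.
\]
\end{lemma}
\begin{proof}
Assume $|f|\le1$, and let $\zeta\in H^1(X)$ solve $\int_X\mathcal A\nabla\zeta\cdot\nabla\chi=\int_Xf\chi$ for all $\chi\in H^1(X)$. For $x\in X$ write $R=R(x)=r+|x-x_0|$, and note that $R\lesssim1$.

\step{1} Decay of $\zeta$. We claim that
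\begin{equation}\label{eq:decay}
|\nabla\zeta(x)|+R^\alpha[\nabla\zeta]_{C^{0,\alpha}(X_{R/4}(x))}\lesssim r^{d+1}R^{-d}.
\end{equation}
This is the usual dipole estimate for Green's functions. Testing with $\zeta$ and using \eqref{eq:poincare} gives $\|\nabla\zeta\|_{L^2(X)}\lesssim r^{1+d/2}$. If $R\lesssim r$, the claim now follows from \eqref{eq:schauder}.

Next let $Cr\le t\lesssim1$ with $C$ large, and put $I=\|\nabla\zeta\|_{L^2(X\setminus B(x_0,t))}$. Let $\theta\in H^1(X)$ solve
\[
\int_X\mathcal A\nabla\theta\cdot\nabla\chi=\int_{X\setminus B(x_0,t)}\nabla\zeta\cdot\nabla\chi\qquad\text{for all }\chi\in H^1(X).
\]
Then $\|\nabla\theta\|_{L^2}\lesssim I$, and \eqref{eq:schauder} gives $|\nabla\theta|\lesssim t^{-d/2}I$ on $X_{t/2}(x_0)$. Since $f$ has mean zero,
\[
I^2=\int_X\mathcal A\nabla\theta\cdot\nabla\zeta=\int_Xf\,(\theta-\theta(x_0))\lesssim r^{d+1}t^{-d/2}I .
\]
If $R/r$ is large, the ball $B(x,R/2)$ is disjoint from $B(x_0,R/4)$, which contains $\supp f$. The bound on $I$ with $t=R/4$, together with \eqref{eq:schauder} on $B(x,R/2)$, proves \eqref{eq:decay}.

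\step{2} Testing the marginals. The marginals of $\gamma$ agree, so $\int(\zeta(x')-\zeta(x))\dd\gamma=0$. Taking $\chi=W$ and using \eqref{eq:W}, we find
\[
\int_XfW=\int Q\dd\gamma,\qquad Q(x,x'):=\nabla\zeta(x)\cdot A(x)^{-1}(Tx'-Tx)-\zeta(x')+\zeta(x).
\]
If $|x'-x|\le cR$, we expand $T$ and $\zeta$ at $x$. The linear terms cancel, and \eqref{eq:decay} gives $|Q|\lesssim r^{d+1}R^{-d-\alpha}|x'-x|^{1+\alpha}$. Otherwise, since $|\nabla\zeta|\lesssim r$ everywhere, $|Q|\lesssim r|x'-x|\lesssim r|x'-x|(|x'-x|/R)^{d+\alpha}$. In both cases
\[
|Q|\lesssim r^{d+1}R^{-d-\alpha}|x'-x|^{1+\alpha}\big(1+|x'-x|/r\big)^d .
\]
By Cauchy--Schwarz, \eqref{eq:tails} and $L\le r$, it follows that $\E_x|Q|\lesssim r^{d+1}R^{-d-\alpha}L^\alpha E(x)^{1/2}$. Covering $X$ by balls of radius $r$ with bounded overlap, we get
\[
\int R^{-d-\alpha}E^{1/2}\dd\lambda\lesssim M(r)^{1/2}\int_{\R^d}(r+|x|)^{-d-\alpha}\dd x\lesssim r^{-\alpha}M(r)^{1/2}.
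\]
This proves the lemma.
\end{proof}

\subsection{The displacement bound}
\begin{proposition}\label{prop:local}
We have $L\lesssim\ell$. Consequently,
\begin{equation}\label{eq:local}
H(x,y)\le C\ell^2-c|y-Tx|^2\qquad\text{on }X\times Y.
\end{equation}
\end{proposition}
\begin{proof}
Given $L\lesssim\ell$, \eqref{eq:local} is a restatement of \eqref{eq:Gbound}. We prove the bound on $L$ in two steps.

\step{1} Caccioppoli estimate. We show that there is a constant $K$ with
\begin{equation}\label{eq:M}
M(KL)\lesssim\ell L.
\end{equation}
Let $K\ge C_0$ and $\sigma\in(0,1)$ be parameters, on which the constants in this step do not depend. Put $r=KL$ and $M=M(r)$. Integrating \eqref{eq:energy} against $\lambda$ gives $\int E\dd\lambda\lesssim\ell L$, which settles the case $r>1$. So let $r\le1$.

Fix $x_0\in X$ and set $b=(W)_{x_0,\sigma r}$. Cover $X_{3r}(x_0)$ by balls $B(x_i,\sigma r)$ with centres in $X_{3r}(x_0)$ and bounded overlap. Apply Lemma~\ref{lem:dual} to the difference of the normalised indicator functions of $X_{\sigma r}(x_i)$ and $X_{\sigma r}(x_0)$. This gives
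\[
|(W)_{x_i,\sigma r}-b|\lesssim\sigma^{-d}K^{-\alpha}rM^{1/2}.
\]
Using \eqref{eq:poincare} on each of the small balls, and $|\nabla W|^2\lesssim E$, we deduce
\begin{equation}\label{eq:osc}
\int_{X_{3r}(x_0)}|W-b|^2\lesssim(\sigma+\sigma^{-d}K^{-\alpha})^2\,r^{d+2}M .
\end{equation}

Let $0\le\eta\le1$ be $r^{-1}$-Lipschitz, equal to $1$ on $B(x_0,r)$ and equal to $0$ outside $B(x_0,2r)$. Integrate \eqref{eq:energy} against $\eta\lambda$. Since the marginals of $\gamma$ agree,
\[
c\int\eta E\dd\lambda\le Cr^d\ell L+\int\big(\eta(x)-\eta(x')\big)\big(W(x')-b\big)\dd\gamma .
\]
The last integrand vanishes unless $x$ or $x'$ lies in $B(x_0,2r)$. For such pairs with $|x-x'|>r$, it is $\lesssim L|x-x'|$ by \eqref{eq:lip}, so by \eqref{eq:tails} they contribute $\lesssim r^d\ell L$. For the remaining pairs both points lie in $B(x_0,3r)$. By Cauchy--Schwarz and \eqref{eq:osc}, their contribution is at most
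\[
\frac1r\Big(\int_{X_{3r}(x_0)}E\dd\lambda\Big)^{1/2}\Big(\int_{X_{3r}(x_0)}|W-b|^2\dd\lambda\Big)^{1/2}\lesssim(\sigma+\sigma^{-d}K^{-\alpha})\,r^dM .
\]
Taking the supremum over $x_0$ gives $M\lesssim\ell L+(\sigma+\sigma^{-d}K^{-\alpha})M$. We fix $\sigma$ small and then $K$ large, absorb the last term, and obtain \eqref{eq:M}.

\step{2} From averages to the supremum. Set $\delta=(\ell/L)^{1/(d+2)}\le1$. Fix $x\in X$ and let $b=(W)_{x,2L}$. By \eqref{eq:poincare} and \eqref{eq:M},
\[
\int_{X_{2L}(x)}|W-b|^2\lesssim L^{d+3}\ell=\delta^{d+2}L^{d+4}.
\]
Suppose $|W-b|=\tau L^2$ at some point of $X_L(x)$. By \eqref{eq:lip}, $\tau\lesssim1$, and $|W-b|\ge\frac12\tau L^2$ on a subset of $X_{2L}(x)$ of measure $\gtrsim(\tau L)^d$. Hence $\tau\lesssim\delta$. So $W$ oscillates by at most $C\delta L^2$ on every set $X_L(x)$. Summing along a path,
\[
|W(x')-W(x)|\lesssim\delta L\,(L+|x'-x|)\qquad\text{for all }x,x'\in X.
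\]
Inserting this into \eqref{eq:energy} gives $E\lesssim\ell L+\delta L^2\lesssim\delta L^2$ on $X$. By the definition of $L$, we conclude that $L^2\lesssim\ell^2+\delta L^2\lesssim\delta L^2$. Thus $\delta\gtrsim1$, that is, $L\lesssim\ell$.
\end{proof}

\section{Global regularity and sparsity}\label{sec:small}
By \eqref{eq:local} and $F'(t)\lesssim e^t$, we have $N(x)\lesssim\ell^d$. Since $F\lesssim F'$ on $(-\infty,C]$, \eqref{eq:marginals} gives $N(x)\gtrsim\ell^d$. Therefore the density of $\nu_x$ satisfies
\begin{equation}\label{eq:gauss}
\nu_x(y)\lesssim\ell^{-d}e^{-c|y-Tx|^2/\ell^2}.
\end{equation}
By \eqref{eq:gradient} and symmetry,
\begin{equation}\label{eq:rate}
|\nabla u-T|\lesssim\ell\ \text{ on }X,\qquad|\nabla v-T^{-1}|\lesssim\ell\ \text{ on }Y.
\end{equation}
In particular,
\begin{equation}\label{eq:slope}
|\nabla_yH(x,y)|=|x-\nabla v(y)|\lesssim\ell+|y-Tx|\qquad\text{on }X\times Y.
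\end{equation}

\subsection{Small-scale geometric bounds}
In this subsection $p>1$ and $\e$ is small. We fix $x\in X$ and write $\bar y=\nabla u(x)$ and $\xi(y)=H(x,y)/\ell^2$. The function $\xi$ is concave and $C^1$ on $\R^d$. All constants are uniform in $x$.

\begin{lemma}\label{lem:ball}
We have $\mathcal S_x\subset B(\bar y,C\ell)$ and $\dist(\bar y,Y)\lesssim\ell^{1+\alpha}$. Moreover, there is a constant $a>0$ such that $\xi\ge2a$ on $Y\cap B(\bar y,c\ell)$, and this set has measure $\simeq\ell^d$.
\end{lemma}
\begin{proof}
The inclusion follows from \eqref{eq:local} and \eqref{eq:rate}. If $\bar y\notin Y$, then $B(\bar y,C\ell)$ contains a point of $\partial Y$. In coordinates centred there, $Y$ is locally $\{y_1\ge g(y')\}$ with $|g(y')|\lesssim|y'|^{1+\alpha}$. So $\mathcal S_x$ lies in the half-space $\{y_1\ge-C\ell^{1+\alpha}\}$. By \eqref{eq:gradient} so does $\bar y$. This gives the distance bound, and with it the bound on the measure.

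Since $tF'(t)=mF(t)$, we have $\int\xi\dd\nu_x=m\ell^d/N(x)\ge c$. For $y\in Y\cap B(\bar y,\ell)$, concavity and \eqref{eq:slope} give
\[
c\le\int\xi\dd\nu_x\le\xi(y)+\nabla\xi(y)\cdot(\bar y-y)\le\xi(y)+C|y-\bar y|/\ell .
\]
This proves the lower bound on $\xi$.
\end{proof}

\begin{lemma}\label{lem:level}
Let $f\ge0$ be a Borel function vanishing outside $[-a,a]$, and let $n$ be a unit vector. Then
\[
\int f(\xi)\dd\mu\lesssim\ell^d\int_\R f,\qquad\int f(\xi(y))\,\big((y-\bar y)\cdot n\big)^2\dd\mu(y)\gtrsim\ell^{d+2}\int_\R f .
\]
\end{lemma}
\begin{proof}
Let $y_0$ be a point of $Y$ nearest to $\bar y$. By Lemma~\ref{lem:ball}, $\xi(y_0)\ge2a$. By \eqref{eq:local}, there is $C_1$ with $\xi<-a$ on $Y\setminus B(y_0,C_1\ell)$. We use polar coordinates about $y_0$ and set $\xi_\theta(s)=\xi(y_0+\ell s\theta)$ for $|\theta|=1$ and $0\le s\le C_1$. By concavity, $\xi_\theta'\le-a/C_1$ wherever $\xi_\theta\le a$. Changing variables from $s$ to $\xi_\theta(s)$ on each ray gives the first bound.

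For the second bound, keep only the directions $\theta$ of an interior cone of $Y$ at $y_0$ that satisfy $|\theta\cdot n|\ge c$. For small $c$ they form a set of measure $\gtrsim1$. For small $\e$ the corresponding segments lie in $Y$. Hence $\xi_\theta(C_1)<-a$, and $|\xi_\theta'|\lesssim1$ by \eqref{eq:slope}. So $\xi_\theta$ runs through all of $[-a,a]$, and it does so at values $s\gtrsim1$. At these points $|(y-\bar y)\cdot n|\ge c\ell-C\ell^{1+\alpha}\gtrsim\ell$. The same change of variables completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By symmetry we only consider $u$, which is $\frac12\phi_\e$ up to a constant. Part (iii) is \eqref{eq:rate} and part (ii) is Lemma~\ref{lem:ball}. It remains to prove (i).

\step{1} The case $p=1$. By \eqref{eq:gauss}, the covariance of $\nu_x$ is at most $C\ell^2\id$. Also by \eqref{eq:gauss}, each one-dimensional marginal of $\nu_x$ has density $\lesssim\ell^{-1}$, and hence variance $\gtrsim\ell^2$. Now (i) follows from \eqref{eq:cov}.

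\step{2} Hessian bounds for $p>1$. Fix a small $\e$. For $0<\tau<a/4$, let $F_\tau$ be the convolution of $F$ with a smooth probability density supported in $[-\tau,\tau]$. Define $u_\tau$ on $\R^d$ as in Section~\ref{sec:basic}, with $F_\tau$ in place of $F$ and with the same $v$. Then $u_\tau$ is smooth and convex. Since $F(t-\tau)\le F_\tau(t)\le F(t+\tau)$, the quantity $\beta=(u(x)-u_\tau(x))/\ell^2$ satisfies $|\beta|\le\tau$. As $u$ is $C^1$ and convex, $\nabla u_\tau\to\nabla u$ uniformly on $X$ as $\tau\to0$. Differentiating the equation for $u_\tau$ twice,
\begin{equation}\label{eq:hessian}
\nabla^2u_\tau(x)=\frac{\int F_\tau''(\xi+\beta)\,(y-\nabla u_\tau(x))\otimes(y-\nabla u_\tau(x))\dd\mu(y)}{\ell^2\int F_\tau'(\xi+\beta)\dd\mu}.
\end{equation}
By \eqref{eq:local}, $\xi\le C$ on $Y$, and both integrands vanish outside $B(\bar y,C\ell)$. With Lemma~\ref{lem:ball}, this shows that the denominator is $\simeq\ell^{d+2}$.

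The function $F_\tau''(\cdot+\beta)$ is non-negative, vanishes below $-a$, and is bounded on $[a,C]$ uniformly in $\tau$. Its integral over $[-a,a]$ is $F_\tau'(a+\beta)\simeq1$. By Lemma~\ref{lem:level}, the numerator therefore lies between $c\ell^{d+2}\id$ and $C\ell^{d+2}\id$ for all $x\in X$, once $\tau$ is small. Thus $c\,\id\le\nabla^2u_\tau\le C\,\id$ on $X$, and these bounds pass to the limit $u$ in the sense of distributions.

\step{3} Continuity of the Hessian for $1<p<2$. Here $F'$ is continuous, and $F''$ is locally integrable and continuous on $(0,\infty)$. So $F_\tau''(\cdot+\beta)\to F''$ in $L^1(-a,a)$ and uniformly on $[a,C]$, in both cases uniformly in $|\beta|\le\tau$. By the first bound of Lemma~\ref{lem:level}, the right-hand side of \eqref{eq:hessian} converges uniformly on $X$. Hence $u\in C^2(X)$. \qed

\section{A counterexample without Assumption~\ref{ass}}\label{sec:example}
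We now prove Proposition~\ref{prop:example}. The domain is a horseshoe whose ends face each other across a narrow slit, and $D$ vanishes on pairs of opposite points of the slit. We use the notation of Sections~\ref{sec:basic} and~\ref{sec:key}. The identities there, \eqref{eq:W} and the inequality \eqref{eq:entropy} do not depend on Assumption~\ref{ass}.

\step{1} The data. Let $k\in C^\infty(\R)$ vanish on $(-\infty,-1]$, with $k'''$ an even probability density supported in $[-1,1]$. Then $0\le k''\le1$, and $k(t)=\frac12(t^2+\beta)$ for $t\ge1$, with some $\beta>0$. We take $N$ to be a large absolute constant, then $\tau>0$ small, and define $g>0$ by $g^2=\tau\beta/(4+3\tau)$. Let
\[
X\subset\{N\le|x|\le3N\}\setminus\{x_1>0,\ |x_2|<g\}
\]
be a smooth, compact, simply connected domain with two further properties:
\begin{itemize}[itemsep=0em]
\item $X\cap\{x_1<0,\ |x_2|\le N\}$ is the channel $[-2N,-2N+1]\times[-N,N]$;
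\item $\partial X$ contains the points $s_\pm:=(s,\pm g)$ for all $s\in[2N,2N+1]$.
\end{itemize}
Set $\chi=k(x_2)$ for $x_1\le0$, $\chi=0$ in the lower right quadrant, and $\chi=\frac12(x_2^2+\beta)$ in the upper right quadrant. This function is smooth on $\{|x|>2\}$ slit along the positive $x_1$-axis. Let $u_0=\frac12|x|^2+\tau\chi$ and $T=\nabla u_0$. Let $\lambda$ be uniform on $X$, and let $\mu=T_\#\lambda$.

Unless one of $x,x'$ is in the upper and the other in the lower right quadrant, $D(x,x')\ge\frac14|x-x'|^2$ for small $\tau$. This follows from Taylor's formula if $|x-x'|\le1$, and from the boundedness of $\chi$ and $\nabla\chi$ otherwise. If $x$ is in the upper and $x'$ in the lower right quadrant, then $D=\frac12|x-x'|^2+\tau\chi(x)$. In the opposite case, $x_2\le-g$ and $x_2'\ge g$, so
\[
D(x,x')=\tfrac12(x_1-x_1')^2+\tfrac12x_2^2+(1+\tau)\big(\tfrac12x_2'^2-x_2x_2'\big)-\tfrac12\tau\beta\ \ge\ \tfrac12(x_1-x_1')^2 .
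\]
Thus $D\ge0$, so $T$ is cyclically monotone and hence optimal. Also $(Tx-Tx')\cdot(x-x')=D(x,x')+D(x',x)\gtrsim|x-x'|^2$, so $T$ is a smooth diffeomorphism onto $Y=T(X)$. By the choice of $g$,
\begin{equation}\label{eq:contact}
D(s_-,t_+)=D(s_-,t_-)=D(s_+,t_+)=\tfrac12(s-t)^2 .
\end{equation}

Suppose for contradiction that (i) and (ii) hold along a sequence $\e\to0$. Fix a probability density $f\in C_c^\infty(2N,2N+1)$. Fix also $\delta<g$ so small that, for $s\in\supp f$, the set $X$ agrees with a half-plane within distance $10\delta$ of $s_\pm$. From now on constants may depend on all these choices.

\step{2} Concentration. By (ii) if $p>1$, and by (i) and \eqref{eq:cov} if $p=1$, we have $\E_x|Tx'-\nabla u(x)|^2\lesssim\ell^2$. For $p=1$, \eqref{eq:entropy} with $q=|Tx'-\nabla u(x)|^2$ then gives $\E_xG\ge-C\ell^2$. For $p>1$, H\"older's inequality gives
\begin{equation}\label{eq:height}
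\E_xG=\ell^{2p}\int\rho^p\dd\lambda(x')\ge\ell^{2p}\mu(\mathcal S_x)^{1-p}\gtrsim\ell^2 .
\end{equation}
Partition $X$ into cells $Q$ of diameter $\lesssim\ell$ and area $\simeq\ell^2$, and consider the block coupling $\tilde\gamma=\sum_Q\lambda|_Q\otimes\lambda|_Q/\lambda(Q)$. By \eqref{eq:G}, the integral of $D+G$ depends only on the marginals. Since $G\le\ell^2(1+\ell^2\rho)$, we get $\int(D+G)\dd\gamma=\int(D+G)\dd\tilde\gamma\le C\ell^2$. Therefore $\int D\dd\gamma\lesssim\ell^2$.

It follows that $\pi_\e$ converges weakly to the unique optimal plan $(\id,T)_\#\lambda$. By (i) the maps $\nabla u$ are uniformly Lipschitz, so they converge uniformly to $T$. Likewise $\nabla v\to T^{-1}$. Given either variable, the conditional probability of $\{|x-x'|>\delta\}$ is thus $O(\ell^2)$ for $p=1$, by Chebyshev's inequality. For $p>1$, (ii) shows that $|x-x'|\to0$ uniformly on $\supp\gamma$. Since $D\ge\frac14|x-x'|^2$ for $|x-x'|\le\delta$, we obtain
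\begin{equation}\label{eq:third}
\int|x-x'|^3\dd\gamma=\begin{cases}O(\ell^2)&\text{if }p=1,\\ o(\ell^2)&\text{if }p>1.\end{cases}
\end{equation}

\step{3} An upper bound across the slit. Let $\E^{x'}$ denote conditional expectation given $x'$, and put $Z=z+\kappa\,\E^{x'}G$. As in \eqref{eq:W}, $\nabla Z(x')=A(x')\,\E^{x'}[x-x']$. Define
\[
J(s)=\big[W(s_-)-W(s_+)\big]+\big[Z(s_+)-Z(s_-)\big].
\]
Let $\zeta\in C^\infty(X)$ solve the Neumann problem which makes $j=A^{-1}\nabla\zeta$ divergence free, with outward flux $f(s)$ at $s_-$, $-f(s)$ at $s_+$, and zero elsewhere.

We claim that $j_2<0$ in the part of the channel where $|x_2|\le1$. Write $j=(\partial_2\omega,-\partial_1\omega)$, with $\omega=0$ on the left wall of the channel. Then $\omega=1$ on the right wall and $0\le\omega\le1$ on $\partial X$. Moreover $A_{22}\partial_1^2\omega+\partial_2^2\omega=0$, with $1\le A_{22}\le2$. By the maximum principle, $0\le\omega\le1$ in $X$. In the channel, $\omega-(x_1+2N)$ solves the same equation, is bounded by $1$, and vanishes on the walls. Comparison with the supersolution $\cos(x_1+2N-\frac12)\cosh x_2$ shows that it is $O(e^{-N})$ for $|x_2|\le2$. By boundary gradient estimates its gradient is $O(e^{-N})$ for $|x_2|\le1$, with an absolute constant. For large $N$ this proves the claim.

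With $h=x'-x$, the divergence theorem and Taylor's formula give
\begin{align*}
\frac1{|X|}\int fJ\dd s&=\int j\cdot\nabla(W-Z)\dd\lambda=\int\big[j(x)\cdot(Tx'-Tx)+\nabla\zeta(x')\cdot h\big]\dd\gamma\\
&=\int\Big[\big(\nabla\zeta(x)+\nabla\zeta(x')\big)\cdot h+\tfrac\tau2\,\partial_2^3\chi(x)\,j_2(x)\,h_2^2+O(|h|^3)\Big]\dd\gamma .
\end{align*}
The first term in the bracket equals $2(\zeta(x')-\zeta(x))+O(|h|^3)$, and $\zeta(x')-\zeta(x)$ integrates to zero. The second term is non-positive by the claim. Hence
\begin{equation}\label{eq:upper}
\int fJ\dd s\le C\int|x-x'|^3\dd\gamma .
\end{equation}

\step{4} A lower bound across the slit. Let $s,t$ be within $\delta$ of $\supp f$. If $p>1$, no mass crosses the slit, so $G(s_-,t_+)\le0$. If $p=1$, then $G(s_-,\cdot)$ has bounded first and second derivatives near $t_+$, by (i). It is therefore at least $G(s_-,t_+)-C\ell^2$ on a rectangle in $X$ with corner $t_+$, width $\ell$ and height $\ell^2$. This rectangle has conditional mass $\gtrsim\ell\,e^{G(s_-,t_+)/\ell^2}$, which must be $O(\ell^2)$ by Step 2. So $G(s_-,t_+)\le\ell^2(C-\log\frac1\ell)$.

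Now fix $s\in\supp f$. By Step 2 there is $x'\in X_\delta(s_+)$ with $G(s_+,x')\ge\E_{s_+}G$ if $p>1$, and with $G(s_+,x')\ge-C\ell^2$ if $p=1$. In the latter case we use that half of the conditional mass lies in a ball of radius $C\ell$. Slide $x'$ vertically down to the boundary point $t_+$, where $t=x_1'$. Along the way $y=Tx'$ also moves vertically down, and $\partial_{y_2}H(s_+,y)=g-\partial_2v(y)$. By \eqref{eq:gradient} and Step 2, $\nabla v(y)$ is an average of points of $\{x_2\ge g\}$, up to mass $O(\ell^2)$ if $p=1$. So the slide does not decrease $G(s_+,\cdot)$ if $p>1$, and decreases it by at most $C\ell^2$ if $p=1$.

By \eqref{eq:G} and \eqref{eq:contact}, $w(s_-)-w(s_+)=G(s_+,t_+)-G(s_-,t_+)$. Using also \eqref{eq:height},
\[
W(s_-)-W(s_+)\ge G(s_+,t_+)-G(s_-,t_+)-\kappa\,\E_{s_+}G\ge
\begin{cases}\ell^2(\log\frac1\ell-C)&\text{if }p=1,\\ c\ell^2&\text{if }p>1.\end{cases}
\]
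The same bound holds for $Z(s_+)-Z(s_-)$. To see this, choose $x$ near $s_-$ with $G(x,s_-)$ large, slide it up to a boundary point $t_-$, and use $z(s_+)-z(s_-)=G(t_-,s_-)-G(t_-,s_+)$. The resulting lower bound on $J$ contradicts \eqref{eq:upper} and \eqref{eq:third}. \qed

\end{document}
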